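\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\renewcommand{\baselinestretch}{1.2}

\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Aut}{Aut}
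\DeclareMathOperator{\Car}{CAR}
\DeclareMathOperator{\Heis}{Heis}

\title{\bf Group Algebras for Local Gauge Groups.\\ Obstructions and existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The CAR algebra of the matter fields contains no nontrivial element invariant
under local gauge transformations, so gauge invariant quantities must be sought
in covariant representations. For a locally compact group, such representations
are governed by the group $C^*$-algebra and the crossed product. We ask whether
local gauge groups have these two algebras, in the sense of Grundling's host
algebras, and prove that they cannot have separable ones. The gauge group over a
compact manifold, with compact connected structure group, has a separable group
algebra if and only if the structure group is abelian. Its action on the CAR
algebra has no separable crossed product even in the abelian case. Over a
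noncompact manifold, neither algebra can be invariant under bundle automorphisms,
whatever its size. The same two obstructions apply to the canonical commutation
relations over Schwartz space. For these we also prove an existence theorem:
under the continuum hypothesis, there is a nonseparable $C^*$-algebra whose
representations are exactly the continuous Weyl systems.
\end{abstract}

\section{Introduction}

\noindent
For a locally compact group $G$, the continuous unitary representations are the
representations of a single $C^*$-algebra $C^*(G)$. If $G$ acts on a
$C^*$-algebra $\cA$, the covariant representations are those of the crossed
product $\cA\rtimes G$. Both algebras are separable when $\cA$ is separable and
$G$ is second countable, and both inherit every symmetry of the data. In a gauge
theory, on the other hand, $G$ is the group of smooth gauge transformations of a
principal bundle $P\to M$, acting on the algebra $\cA=\Car(L^2(E))$ of the matter
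fields. Grundling and Neeb \cite{GN10} proved that $\cA^G=\C\1$ if the structure
group contains the scalars, and pointed to the currents in covariant
representations as the usual source of gauge invariant quantities. One would
like to have a $C^*$-algebra for these representations, but there is no Haar
measure from which to build it.

Host algebras \cite{Gr05,Ne08} make this question precise. A \emph{host algebra}
of a topological group $G$ is a $C^*$-algebra $\cL$ with a homomorphism $\eta$
from $G$ to the unitary group of the multiplier algebra $M(\cL)$, subject to two
conditions. For a nondegenerate representation $\rho$ of $\cL$, extended to
$M(\cL)$, put $\rho_G:=\rho\circ\eta$. Then one requires:
\begin{itemize}
\item[(H1)] each $\rho_G$ is a continuous unitary representation of $G$;
\item[(H2)] on each Hilbert space, the map $\rho\mapsto\rho_G$ is injective.
\end{itemize}
We say that $\cL$ \emph{carries} the representations $\rho_G$. A \emph{group
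algebra} (or full host algebra) is one which carries all continuous unitary
representations. Crossed products and twisted group algebras are defined in the
same way, by prescribing the class to be carried.

Host algebras have been constructed for special classes of representations of
many groups which are not locally compact: for inductive limits \cite{Gr97}, for
semibounded representations \cite{Ne08,NSZ17,Ne15}, and for covariant
representations of singular actions \cite{GN14}. For the canonical commutation
relations (CCRs) on a space of countable dimension, a construction by infinite
tensor products was proposed in \cite{GN09} (to be read with its erratum). For
$\R^{(\N)}$ this method produces an algebra with all the desired representations
and some additional ones \cite{GN13}. In the negative direction, a group with too
few irreducible representations cannot have a group algebra; the group
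$\U(L^\infty(M))$ of \cite{GN10}, with its strong topology, is an example. This
obstruction says nothing about smooth gauge groups or the CCRs over Schwartz
space. To our knowledge, the question was open for nonabelian gauge groups, for
the gauge action on $\cA$, and for these CCRs.

Here we show that in all three cases there is no algebra which behaves as in the
locally compact theory. Let the structure group $K$ be compact, connected and
nontrivial.
\begin{itemize}
\item If $K$ is nonabelian, no separable host algebra carries all irreducible
continuous unitary representations of the gauge group. For any $K$, none carries
all irreducible covariant representations of $\cA$ (Theorem~\ref{NoSep}). The
obstruction is present in every open subset of $M$. For compact $M$, a separable
group algebra exists precisely when $K$ is abelian (Corollary~\ref{Abelian}).
\item If $M$ is noncompact, no group algebra or crossed product for the compactly
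supported gauge transformations, separable or not, is invariant under bundle
automorphisms. For nonabelian $K$, it cannot even be invariant under all gauge
transformations (Theorem~\ref{NoCov}).
\item Both obstructions also apply to the CCRs over Schwartz space
(Theorem~\ref{NoCCR}). Nevertheless, under the continuum hypothesis there is a
host algebra which carries exactly the continuous Weyl systems
(Theorem~\ref{Exists}).
\end{itemize}
The last result shows that an obstruction theorem of this kind needs some
hypothesis, such as separability or invariance. It is the only place where the
continuum hypothesis is used. We do not know whether it can be removed there, or
whether a nonabelian gauge group has a nonseparable group algebra without
invariance properties.

\section{Host Algebras and Cantor Families of States}

This section contains the general obstruction, which the later sections apply.
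Let $(\cL,\eta)$ be a host algebra of a topological group $G$. We write $gL$ for
$\eta(g)L$.

If a unitary $v$ commutes with $\rho_G(G)$, then (H2) gives $v\rho v^*=\rho$.
Hence $\rho(\cL)''=\rho_G(G)''$. In particular, the class carried by $\cL$ is
closed under subrepresentations, and the span of $\eta(G)$ is $\sigma$-strongly
dense in $\cL^{**}$. A state of $\cL$ is therefore determined by the positive
definite function which it induces on $G$. We call these functions
\emph{$\cL$-states}, and use one symbol for the function, the state and its
normal extension to $\cL^{**}$. We say that $\cL$ is \emph{invariant} under an
automorphism $\alpha$ of $G$ if some automorphism of $\cL$, extended to $M(\cL)$,
maps $\eta(g)$ to $\eta(\alpha(g))$ for all $g$.

\begin{defi}
Let $X\cong\{0,1\}^\N$ be the Cantor space of all subsets of $\N$, with the coin
tossing measure $\mu$. A \emph{Cantor family} is a family $(\omega_S)_{S\in X}$ of
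$\cL$-states such that $S\mapsto\omega_S(g)$ is continuous for each $g\in G$.
Given $e\in\cL$ with $0\leq e\leq\1$, we call $g\in G$ \emph{$e$-small} if
$\|ge-e\|\leq 1/20$.
\end{defi}

The result we aim for is the following.

\begin{teo}\label{Cantor}
Let $(\omega_S)$ be a Cantor family, and assume one of the following:
\begin{itemize}
\item[\rm(a)] $\cL$ is $\sigma$-unital (for instance separable), and there are
unitaries $u_n\in M(\cL)$ with
$\omega_{S\cup\{n\}}=\omega_S(u_n^*\,\cdot\,u_n)$ whenever $n\notin S$;
\item[\rm(b)] the function $\bar\omega(g):=\int_X\omega_S(g)\,d\mu(S)$ is an
$\cL$-state, and there are automorphisms $z_S$ of $\cL$ with
$\omega_{S\cup\{n\}}=\omega_{\{n\}}\circ z_S$ whenever $n\notin S$.
\end{itemize}
Let $e\in\cL$ satisfy $0\leq e\leq\1$ and $\omega_\emptyset(e)>9/10$. Then there
are infinitely many $n$ such that
\[
|1-\omega_{\{n\}}(g)|\leq\tfrac12\quad\mbox{for all $e$-small } g\in G.
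\]
\end{teo}

The point is that $e$ depends only on $\omega_\emptyset$, so the rest of the
family may be chosen after $e$. We need two lemmas. The first is the classical
passage from weak to norm continuity, and it provides $e$-small elements.

\begin{lem}\label{Norm}
Let $H$ be a Polish group with a continuous inclusion $H\to G$. Then
$h\mapsto hL$ is norm continuous on $H$ for each $L\in\cL$. In particular, the
$e$-small elements of $H$ form an identity neighborhood in $H$.
\end{lem}

\begin{proof}
Each functional on $\cL$ is a matrix coefficient of a nondegenerate
representation, so $h\mapsto hL$ is weakly continuous by (H1). Its range lies in
the weakly closed span of a countable set, hence is norm separable. Cover it by
countably many closed balls of radius $\eps$. Their preimages are closed, so by
Baire's Theorem one of them contains a nonempty open set $O$. Then
$\|hL-L\|\leq2\eps$ for all $h\in O^{-1}O$.
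\end{proof}

\begin{lem}\label{Usc}
Let $\omega_i$ and $\omega$ be $\cL$-states with $\omega_i\to\omega$ pointwise on
$G$. Then each weak-$*$ cluster point $\lambda\in\cL^*$ of $(\omega_i)$ satisfies
$0\leq\lambda\leq\omega$. Hence $\limsup_i\omega_i(e)\leq\omega(e)$ for all
$e\in\cL_+$.
\end{lem}

\begin{proof}
Let $a$ be in the span of $\eta(G)$, and let $e\in\cL$ with $0\leq e\leq\1$. Along
a subnet,
\[
\lambda(a^*ea)=\lim_i\omega_i(a^*ea)\leq\lim_i\omega_i(a^*a)=\omega(a^*a).
\]
Letting $e$ run through an approximate identity gives
$\lambda(a^*a)\leq\omega(a^*a)$. By $\sigma$-strong density, this extends to all
$a\in\cL^{**}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cantor}]
Fix $\delta>0$ with $\omega_\emptyset(e)-\delta>9/10$. We claim that there is an
$e'\in\cL$ with $0\leq e'\leq\1$ and
\begin{equation}\label{tight}
\omega_{\{n\}}(e')\geq1-\delta\quad\mbox{for infinitely many } n.
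\end{equation}
For $f\in\cL$ with $0\leq f\leq\1$, the set
$C(f):=\{S\mid\omega_S(f)\geq1-\delta\}$ is closed by Lemma~\ref{Usc}.

(a) Let $(e_j)$ be a countable approximate identity. The sets $C(e_j)$ cover $X$,
so one of them contains a cylinder $\{S\mid S\cap[1,m]=F\}$. For a suitably
ordered product $u$ of the $u_i$, $i\in F$, we have
$\omega_{F\cup\{n\}}=\omega_{\{n\}}(u^*\,\cdot\,u)$ for all $n>m$. Thus
$e':=u^*e_ju$ satisfies \eqref{tight}.

(b) Let $\omega_{S,m}$ be the $\mu$-average of the functions $\omega_T$ over the
cylinder $T\cap[1,m]=S\cap[1,m]$. It is dominated by $2^m\bar\omega$, hence is an
$\cL$-state, and $\omega_{S,m}\to\omega_S$ pointwise on $G$. The identity
$\bar\omega=\int\omega_{S,m}\,d\mu(S)$ expresses $\bar\omega$ as a finite convex
combination, so it also holds on $\cL$. Choose $f\in\cL$ with $0\leq f\leq\1$ and
$\bar\omega(f)>1-\delta/4$. By Lemma~\ref{Usc} and Fatou's Lemma,
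\[
\int_X\omega_S(f)\,d\mu(S)\geq\int_X\limsup_m\omega_{S,m}(f)\,d\mu(S)
\geq\bar\omega(f)>1-\delta/4 .
\]
Therefore $\mu(C(f))\geq3/4$. For each $n$, the set
$\{S\mid n\notin S,\ S\cup\{n\}\in C(f)\}$ then has measure at least $1/4$, so
some $S$ belongs to infinitely many of these sets. For this $S$, the element
$e':=z_S(f)$ satisfies \eqref{tight}.

Now let $\lambda$ be a weak-$*$ cluster point of the states occurring in
\eqref{tight}. Since $\omega_{\{n\}}\to\omega_\emptyset$ pointwise on $G$,
Lemma~\ref{Usc} gives $\lambda\leq\omega_\emptyset$, and so
$\|\omega_\emptyset-\lambda\|=1-\|\lambda\|\leq\delta$. Hence $\lambda(e)>9/10$,
and $\omega_{\{n\}}(e)>9/10$ for infinitely many $n$. For such a state $\omega$
and an $e$-small $g$, the Cauchy--Schwarz inequality yields
\[
|1-\omega(g)|\leq|\omega(e-ge)|+\omega(\1-e)+|\omega(g(\1-e))|
\leq\frac1{20}+\frac1{10}+\frac1{\sqrt{10}}<\frac12 .\qedhere
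\]
\end{proof}

\section{Gauge Groups Have No Separable Group Algebra}

Let $M$ be a $\sigma$-compact manifold of positive dimension with a locally
Lebesgue measure, let $K\subseteq\U_\nu(\C)$ be a nontrivial connected closed
subgroup, and let $P\to M$ be a principal $K$-bundle with associated vector
bundle $E$. In this section, $G$ is either the group $\Gau(P)$ of all smooth
gauge transformations with the compact open $C^\infty$-topology, or the group
$\Gau_c(P)$ of compactly supported ones with its usual Lie group topology. It
acts unitarily on $L^2(E)$, and hence on $\cA:=\Car(L^2(E))$.

A \emph{covariant representation} is a pair $(\pi,U)$, consisting of a unital
representation of $\cA$ and a continuous unitary representation of $G$ which
implements the action. We identify it with the representation
$(u,g)\mapsto\pi(u)U(g)$ of the topological group
\[
G_\cA:=\U(\cA)\rtimes G,
\]
where $\U(\cA)$ has the norm topology. A \emph{crossed product} is a host algebra
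of $G_\cA$ which carries exactly these representations. This covers every
$C^*$-algebra on which $\cA$ and $G$ act covariantly as multipliers, and whose
representations correspond in this way bijectively to the covariant ones.

\begin{teo}\label{NoSep}
\begin{itemize}
\item[\rm(i)] If $K$ is nonabelian, then no $\sigma$-unital host algebra of $G$
carries all irreducible continuous unitary representations of $G$.
\item[\rm(ii)] No $\sigma$-unital host algebra of $G_\cA$ carries all irreducible
covariant representations.
\end{itemize}
\end{teo}

The idea is as follows. An element $e\in\cL$ controls only finitely many
derivatives of a gauge transformation. We will construct one irreducible
representation with local excitations that detect derivatives of arbitrarily high
order, and apply Theorem~\ref{Cantor}(a).

Fix a closed coordinate ball $B\subset M$ and a trivialization of $P$ near $B$,
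so that each $g\in G$ restricts to a matrix valued function on $B$. For
$D\subseteq B$, let $G_D$ be the subgroup of elements supported in $D$. The group
$G_B$ is Polish in the $C^\infty$-topology. Put
\[
\cU_{k,R}:=\big\{g\in G\;\big|\;\|\partial^\beta g\|\leq R\mbox{ on $B$ for }
1\leq|\beta|\leq k\big\}.
\]
For fixed $k$, the interiors of these sets increase to $G$ as $R\to\infty$.

The first lemma produces the states which detect high derivatives. It uses
F\o lner's argument for sets of polynomial volume growth.

\begin{lem}\label{Folner}
Let $w$ be a nontrivial finite dimensional unitary representation of $K$, with
image $\bar K$. Let $D\subset B$ be an open ball, $k\geq2$ and $R,\delta>0$. Then
there exist distinct points $t_0,\dots,t_k\in D$, a finite dimensional unitary
representation $\tau$ of $\bar K^{k+1}$ with a unit vector $\psi$, and
$g_0\in G_D$ with $\|g_0-\1\|_{C^{k-1}}\leq\delta$, such that the function
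\[
\varphi(g):=\big\la\psi,\tau\big(w(g(t_0)),\dots,w(g(t_k))\big)\psi\big\ra
\]
satisfies $|1-\varphi(g)|\leq2\delta$ for all $g\in\cU_{k,R}$, and
$|\varphi(g_0)|\leq\delta$.
\end{lem}

\begin{proof}
Fix a segment $a+te_1$, $0\leq t\leq\ell$, in $D$, where $e_1$ is the first
coordinate vector. For $N\in\N$ let
\[
\cB_N:=\big\{h\in C^\infty([0,\ell],\bar K)\;\big|\;
\|h^{(j)}\|_\infty\leq N^j\mbox{ for }1\leq j\leq k\big\},
\]
using the operator norm. By the Leibniz rule, $\cB_N\cB_{N'}\subseteq\cB_{N+N'}$,
and by unitarity, $\cB_N^{-1}=\cB_N$. For $0<\eps\leq\ell/k$, let
$F_N\subseteq\bar K^{k+1}$ be the closure of the set of tuples
$(h(0),h(\eps),\dots,h(k\eps))$ with $h\in\cB_N$. These compact sets increase
with $N$, are symmetric, and satisfy $F_NF_{N'}\subseteq F_{N+N'}$.

We estimate their Haar measure $|F_N|$. Put $d:=\dim\bar K$ and
$Q:=dk(k+1)/2$. For $u=(u_0,\dots,u_k)\in F_N$, the finite differences satisfy
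\begin{equation}\label{diff}
\Big\|\sum_{i=0}^j(-1)^{j-i}\binom ji u_i\Big\|\leq(\eps N)^j,
\qquad 1\leq j\leq k.
\end{equation}
So, given $u_0,\dots,u_{j-1}$, the entry $u_j$ lies in a ball of radius
$(\eps N)^j$. Such a ball meets $\bar K$ in a set of measure
$O((\eps N)^{jd})$, and Fubini's Theorem gives $|F_N|\leq c_1(\eps N)^Q$. On the
other hand, $\cB_1$ contains all curves $h_0\exp(\sum_{j=1}^ka_jt^j)$ with
$h_0\in\bar K$ and the $a_j$ in a fixed small ball of the Lie algebra of
$\bar K$. The linear map
$(a_j)_j\mapsto(\sum_ja_j(i\eps)^j)_{1\leq i\leq k}$ has as its determinant a
nonzero Vandermonde constant times $\eps^Q$, and $\exp$ is a diffeomorphism near
$0$. So $|F_1|\geq c_2\eps^Q$. Thus, for all small $\eps$,
\begin{equation}\label{growth}
|F_N|\leq cN^Q|F_1|\quad\mbox{with $c$ independent of $\eps$ and $N$.}
\end{equation}

Choose $R'\in\N$ such that $w\circ g$, restricted to the segment, lies in
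$\cB_{R'}$ for all $g\in\cU_{k,R}$. Choose $m$ with
$(1+\delta)^m>c(1+mR')^Q$, and put $N_0:=1+mR'$. These numbers do not depend on
$\eps$. By \eqref{growth}, for each small $\eps$ there is an
$N\in\{1,1+R',\dots,1+(m-1)R'\}$ with $|F_{N+R'}|\leq(1+\delta)|F_N|$. The
function
\[
\varphi_0(u):=|uF_N\cap F_N|\,/\,|F_N|
\]
is the matrix coefficient of a unit vector in $L^2(\bar K^{k+1})$. For
$u\in F_{R'}$ we have $uF_N\cup F_N\subseteq F_{N+R'}$, so
$\varphi_0(u)\geq1-\delta$. Outside $F_{2N_0}$ the function $\varphi_0$ vanishes.

Next choose $Y$ in the Lie algebra of $K$ with $\|dw(Y)\|>(2N_0)^k$, and a test
function $\theta$ equal to $x_1^k/k!$ near the origin. Put
\[
g_0(x):=\exp\big(r^k\theta((x-a)/r)\,Y\big).
\]
For small $r>0$ we have $g_0\in G_D$ and
$\|g_0-\1\|_{C^{k-1}}=O(r)\leq\delta$. The $k$th derivative of $w\circ g_0$ along
the segment at $a$ is $dw(Y)$. Hence, for small $\eps$, the values of
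$w\circ g_0$ at the points $t_j:=a+j\eps e_1$ violate \eqref{diff} for $j=k$ and
$N=2N_0$, so that $\varphi_0$ vanishes on this tuple. Fix such an $\eps$. By the
Peter--Weyl Theorem, $\varphi_0$ is within $\delta$, uniformly, of the matrix
coefficient of a unit vector in a finite dimensional representation.
\end{proof}

We now place this state and an almost invariant one in the same irreducible
representation. For case (ii), fix a Borel set $Z\subset B$ such that both $Z$ and
$B\setminus Z$ have positive measure in each nonempty open subset of $B$. For an
open ball $D\subset B$, let $\cH_D$ be the antisymmetric Fock space over
\[
L^2(E|_{D\setminus Z})\oplus\overline{L^2(E|_{D\cap Z})}.
\]
The algebra $\Car(L^2(E|_D))$ acts irreducibly on $\cH_D$ in the particle--hole
representation, with the modes over $Z$ filled. Since gauge transformations
commute with multiplication by $\chi_Z$, they are implemented by second
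quantization. This representation of $G$ fixes the vacuum and commutes with
parity.

\begin{lem}\label{Local}
Let $D\subset B$ be an open ball, $k\geq2$ and $R,\delta>0$. There exist a
continuous unitary representation $(\sigma,\cH)$ of $G$ depending only on $g|_D$,
unit vectors $\Omega,\psi\in\cH$, and $g_0\in G_D$ with
$\|g_0-\1\|_{C^{k-1}}\leq\delta$, such that
\begin{align*}
|1-\la\Omega,\sigma(g)\Omega\ra|&\leq\delta\quad\mbox{for } g\in\cU_{1,R},\\
|1-\la\psi,\sigma(g)\psi\ra|&\leq\delta\quad\mbox{for } g\in\cU_{k,R},\\
|\la\psi,\sigma(g_0)\psi\ra|&\leq\delta.
\end{align*}
Moreover:
\begin{itemize}
\item[\rm(i)] if $K$ is nonabelian, we can take $\cH$ finite dimensional and
$\sigma|_{G_D}$ irreducible;
\item[\rm(ii)] for any $K$, we can take the representation on $\cH=\cH_D$ above,
with $\Omega$ the vacuum and $\psi=u\Omega$ for an even unitary
$u\in\Car(L^2(E|_D))$.
\end{itemize}
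\end{lem}

\begin{proof}
In case (i), let $V$ be an irreducible representation of $K$ with $\dim V>1$, and
put $W:=V\otimes\overline V$. In case (ii), put
$W:=(\C^\nu\oplus\overline{\C^\nu})^{\otimes2}$. In both cases, the
representation $w$ of $K$ on $W$ is nontrivial and self-dual, and it contains the
trivial representation. Apply Lemma~\ref{Folner} to $w$, with $\delta/3$ in place
of $\delta$.

Since $W$ is a faithful self-dual representation of $\bar K$, each irreducible
representation of $\bar K$ occurs in some tensor power of $W$. The trivial
representation occurs in $W$, and at least twice in $W\otimes W$, so every
multiplicity in $W^{\otimes N}$ tends to infinity with $N$. For large $N$ we may
therefore regard $\tau$ as a subrepresentation of the outer tensor product
$\cH':=(W^{\otimes N})^{\otimes(k+1)}$. This space also contains a fixed unit
vector $\Omega'$. Let $\sigma'$ be the representation of $G$ on $\cH'$ given by
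evaluation at $t_0,\dots,t_k$. It suffices to approximate $\sigma'$ within
$\delta/3$, uniformly on $\cU_{1,R}\cup\{g_0\}$. This set is equicontinuous
on $B$.

(i) The space $\cH'$ is a tensor product of $2N(k+1)$ factors $V$ or
$\overline V$, each attached to one of the points $t_j$. Define $\sigma$ on
$\cH:=\cH'$ by attaching them instead to pairwise distinct points of $D$, close
to the respective $t_j$, and put $\Omega:=\Omega'$. Then $\sigma$ approximates
$\sigma'$ in norm as required. As $K$ is connected, evaluation at these points
maps $G_D$ onto $K^{2N(k+1)}$, so $\sigma|_{G_D}$ is irreducible.

(ii) Here $\cH'$ is a tensor product of $2N(k+1)$ factors
$\C^\nu\oplus\overline{\C^\nu}$. For each factor, choose two normalized scalar
functions concentrated near the corresponding $t_j$, one on $D\setminus Z$ and one
on $D\cap Z$, in such a way that all these functions have disjoint supports. Each
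pair embeds its factor isometrically into the one-particle space. The exterior
product of these embeddings is an isometry $\iota$ from $\cH'$ into the even part
of $\cH_D$. As the supports shrink,
$\|\sigma(g)\iota-\iota\sigma'(g)\|\to0$ uniformly on $\cU_{1,R}\cup\{g_0\}$.
We use $\iota\psi$ as our vector. It involves only finitely many modes, and the
even part of their CAR algebra is finite dimensional and acts irreducibly on
their even Fock space. This gives the unitary $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{NoSep}]
Choose pairwise disjoint open balls $D_n\subset B$, and a sequence $k(n)\geq2$
which takes each value $k\geq2$ infinitely often. Apply Lemma~\ref{Local} to
$D_n$ with $k=k(n)$, $R=n$ and $\delta=2^{-n-1}$. Call the resulting objects
$\sigma_n,\cH_n,\Omega_n,\psi_n$ and $g_n$.

Fix $k$ and let $I_k:=\{n\mid k(n)=k\}$. For $S\subseteq I_k$, put
$\xi^S_n:=\psi_n$ if $n\in S$, and $\xi^S_n:=\Omega_n$ otherwise. If
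$g\in\cU_{k,R}$ and $n\geq R$, then
$|1-\la\xi_n^S,\sigma_n(g)\xi_n^S\ra|\leq2^{-n-1}$. Hence the product
\begin{equation}\label{prod}
\omega_S(g):=\prod_{n=1}^\infty\la\xi_n^S,\sigma_n(g)\xi_n^S\ra
\end{equation}
converges uniformly in $S\subseteq I_k$ and $g\in\cU_{k,R}$, and is continuous in
both variables. The same estimate shows that $U_S(g):=\bigotimes_n\sigma_n(g)$
acts on the incomplete tensor product $\bigotimes_n(\cH_n,\xi_n^S)$ of
\cite{vN39}, with $\omega_S$ as the matrix coefficient of $\bigotimes_n\xi_n^S$.
(Products of evaluation representations of this kind are studied in
\cite{JN15}.) Changing $S$ by a finite set changes neither the Hilbert space nor
the representation. The state $\omega_\emptyset$ does not depend on $k$.

Suppose that $\cL$ is a $\sigma$-unital host algebra carrying the representations
named in the theorem. We check that $(\omega_S)_{S\subseteq I_k}$ is a Cantor
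family satisfying Theorem~\ref{Cantor}(a).

(i) The subgroup $G_{D_n}$ acts irreducibly on the $n$th factor and trivially on
the others. So $U_S$ is irreducible, and it is continuous because $\omega_S$ is.
Thus $\omega_S$ is an $\cL$-state. Since $\sigma_n(G_{D_n})$ spans $B(\cH_n)$,
there is a selfadjoint $b_n$ in the group ring $\C[G_{D_n}]$ with
$e^{i\sigma_n(b_n)}\Omega_n=\psi_n$. Take $u_n:=e^{i\eta(b_n)}\in M(\cL)$.

(ii) Add a factor $\cH_0$, the usual Fock space over
$M\setminus\bigcup_nD_n$, with its vacuum as reference vector and the second
quantized action of $G$. This does not change \eqref{prod}. Let $\cA$ act by the
Jordan--Wigner prescription: a field belonging to the $n$th factor acts there,
and acts by the parity operator on all preceding factors. This defines an
irreducible representation $\pi_S$ of $\cA$, since its weak closure contains
every $B(\cH_n)$, by induction on $n$. The pair $(\pi_S,U_S)$ is covariant. Its
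vector state extends $\omega_S$ to $G_\cA$, and is continuous because
$|1-\omega_S(u,g)|\leq\|u-\1\|+|1-\omega_S(g)|$. So it is an $\cL$-state. It
depends continuously on $S$, because the elements of $\cA$ which act on only
finitely many factors are norm dense. The even unitaries of
Lemma~\ref{Local}(ii) act on one factor each, and their images under $\eta$ serve
as the $u_n$.

In either case, choose $e\in\cL$ with $0\leq e\leq\1$ and
$\omega_\emptyset(e)>9/10$. By Lemma~\ref{Norm}, there are $r\in\N$ and $\eps>0$
such that each $g\in G_B$ with $\|g-\1\|_{C^r}<\eps$ is $e$-small. Now take
$k:=r+1$. For all large $n\in I_k$, the element $g_n$ is $e$-small, while
\[
|\omega_{\{n\}}(g_n)|=|\la\psi_n,\sigma_n(g_n)\psi_n\ra|\leq\tfrac14 .
\]
This contradicts Theorem~\ref{Cantor}.
\end{proof}

The Bochner--Minlos Theorem shows that the hypothesis in part (i) is sharp.

\begin{cor}\label{Abelian}
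If $M$ is compact, then $\Gau(P)$ has a separable group algebra if and only if
$K$ is abelian.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{NoSep}(i). If $K$ is a torus, then $G=C^\infty(M,K)$ is
the product of a nuclear Fr\'echet space, a torus and a finitely generated free
abelian group. By the Bochner--Minlos Theorem \cite[Ch.~IV]{GV64}, its continuous
unitary representations correspond bijectively to the spectral measures on its
character group $\widehat G$. Let $(O_m)_{m\geq1}$ be a decreasing basis of
identity neighborhoods in $G$, and put $X_0:=\emptyset$ and
$X_m:=\{\chi\in\widehat G\mid|\chi-1|\leq1\mbox{ on }O_m\}$. These sets are
compact and metrizable for pointwise convergence, and they increase to
$\widehat G$. The topological sum $Y$ of the spaces $X_m\setminus X_{m-1}$ is
locally compact and second countable, and has the same Borel sets as
$\widehat G$. Hence $C_0(Y)$, with $\eta(g)(\chi):=\chi(g)$, is a group algebra.
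\end{proof}

\section{Invariance Under Bundle Automorphisms}

Every automorphism of a locally compact group extends to its group $C^*$-algebra.
For $G=\Gau_c(P)$, the natural automorphisms come from the group $\Aut(P)$ of all
smooth bundle automorphisms, acting by conjugation. This group also acts
unitarily on $L^2(E)$, with the usual Jacobian factor, and hence on $G_\cA$.
Invariance under it rules out algebras of every size.

\begin{teo}\label{NoCov}
Let $M$ be noncompact and $G=\Gau_c(P)$. Then no group algebra of $G$, and no
crossed product for its action on $\cA$, is invariant under $\Aut(P)$. If $K$ is
nonabelian, the same holds with the subgroup $\Gau(P)$ in place of $\Aut(P)$.
\end{teo}

\begin{proof}
Choose a locally finite sequence of disjoint closed coordinate balls $B_n$ with
centers $a_n$, and trivialize $P$ near each of them. Write $|\cdot|$ for the
Hilbert--Schmidt norm. The map $g\mapsto(\partial_1g)(a_n)g(a_n)^{-1}$ is a
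cocycle for the orthogonal representation $g\mapsto{\rm Ad}(g(a_n))$. Hence
\[
\omega(g):=\exp\Big(-\sum_n|\partial_1g(a_n)|^2\Big)
\]
is a continuous positive definite function on $G$.

Suppose that $\cL$ is an invariant group algebra. Choose $e\in\cL$ with
$0\leq e\leq\1$ and $\omega(e)>9/10$. By Lemma~\ref{Norm}, the $e$-small elements
form an identity neighborhood in each of the Polish groups $G_{B_n}$. We choose an
$e$-small $g_n\in G_{B_n}$, and an automorphism $\alpha_n$ of $G$ induced by a
bundle automorphism supported in the interior of $B_n$, such that
\begin{equation}\label{escape}
\omega(\alpha_n(g_n))\leq\tfrac14 .
\end{equation}
To do this, take $\partial_1g_n(a_n)\neq0$, and let $\alpha_n(g):=g\circ\phi_n$
on $B_n$, where the diffeomorphism $\phi_n$ fixes $a_n$ and has derivative
$t_n\1$ there. Then $\partial_1g_n(a_n)$ is multiplied by $t_n$, and
\eqref{escape} holds for large $t_n$. If $K$ is nonabelian, we may instead take
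$g_n(a_n)$ not commuting with some Lie algebra element $Y_n$, and let $\alpha_n$
be conjugation by a gauge transformation $h_n$ with $h_n(a_n)=\1$ and
$\partial_1h_n(a_n)=t_nY_n$. Then
\[
\partial_1(\alpha_n(g))(a_n)=\partial_1g(a_n)+t_n[Y_n,g(a_n)],
\]
and again \eqref{escape} holds for large $t_n$.

The balls are disjoint and locally finite. So for each $S\subseteq\N$, the product
$\alpha_S:=\prod_{n\in S}\alpha_n$ is induced by an element of $\Aut(P)$,
respectively of $\Gau(P)$. Put $\omega_S:=\omega\circ\alpha_S$. For fixed $g$, the
value $\omega_S(g)$ depends on only finitely many coordinates of $S$. There are
constants $c_n$, independent of $S$, with
\[
1\geq\omega_S(g)\geq
\exp\Big(-\sum_nc_n\big(|\partial_1g(a_n)|^2+|g(a_n)-\1|^2\big)\Big),
\]
and the right hand side is continuous on $\Gau_c(P)$. Therefore all $\omega_S$ and
their average $\bar\omega$ are continuous, hence are $\cL$-states. Condition (b)
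of Theorem~\ref{Cantor} holds, with $z_S$ the extension of $\alpha_S$ to $\cL$.
Its conclusion contradicts \eqref{escape}.

For a crossed product, let $(\pi_F,\Gamma)$ be the covariant Fock representation,
with vacuum state $\omega_F$. If $\varphi$ is a normalized continuous positive
definite function on $G$ with GNS representation $U_\varphi$, then
$(u,g)\mapsto\omega_F(u)\varphi(g)$ is a vector state of the covariant
representation $(\pi_F\otimes\1,\Gamma\otimes U_\varphi)$. Since $\omega_F$ is
$\Aut(P)$-invariant, the same argument applies to the states
$(u,g)\mapsto\omega_F(u)\omega_S(g)$.
\end{proof}

\section{The Canonical Commutation Relations}

Let $\cS$ be the complex Schwartz space of $\R^d$. Enumerate the Hermite functions
as $(h_n)_{n\geq1}$ by increasing degree. The topology of $\cS$ is then given by
the norms $\|f\|_r:=\sum_nn^r|f_n|$, where $f=\sum_nf_nh_n$. A \emph{continuous
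Weyl system} is a strongly continuous family of unitaries $W(f)$, $f\in\cS$, with
\[
W(f)W(f')=e^{-\frac i2{\rm Im}\la f,f'\ra}\,W(f+f').
\]
Equivalently, it is a continuous unitary representation of the Heisenberg group
$\Heis(\cS)=\T\times\cS$ in which each $z\in\T$ acts as $z\1$. Every real
continuous functional $\ell$ on $\cS$ defines a \emph{shift} automorphism
$W(f)\mapsto e^{i\ell(f)}W(f)$.

\begin{teo}\label{NoCCR}
No $\sigma$-unital host algebra of $\Heis(\cS)$ carries all irreducible
continuous Weyl systems. No shift invariant host algebra carries all continuous
Weyl systems.
\end{teo}

\begin{proof}
For $k\in\N$ and $S\subseteq\N$, consider the shifted Fock state
\[
\omega_S(W(f)):=\exp\Big(-\tfrac14\|f\|_{L^2}^2
+i\sum_{n\in S}n^k\,{\rm Re}f_n\Big).
\]
These states are pure and equicontinuous, and they depend continuously on $S$.
Under the first hypothesis, Theorem~\ref{Cantor}(a) applies, with $u_n$ one of
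$W(\pm in^kh_n)$. Under the second, Theorem~\ref{Cantor}(b) applies, with shifts
as the $z_S$. Choose $e$ for the Fock state $\omega_\emptyset$. By
Lemma~\ref{Norm}, there are $r$ and $\eps$ such that $W(f)$ is $e$-small whenever
$\|f\|_r<\eps$. Now take $k:=r+1$. Then $W(\pi n^{-k}h_n)$ is $e$-small for large
$n$, but $\omega_{\{n\}}$ is negative on it. This is a contradiction.
\end{proof}

If both separability and invariance are given up, the answer changes.

\begin{teo}\label{Exists}
Assume the continuum hypothesis. Then $\Heis(\cS)$ has a host algebra which
carries exactly the continuous Weyl systems. It is a $c_0$-direct sum of
$\aleph_1$ separable simple AF algebras.
\end{teo}

The summands will be infinite tensor products in the sense of Blackadar
\cite{Bl77}, whose use for the CCRs is due to Grundling and Neeb \cite{GN09}. The
new step is to choose them so that they have no representations in common. They
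are then assembled by a transfinite exhaustion, of a kind familiar from the
theory of orthogonal families of measures.

Let $\cF_m:=B(\ell^2(\N_0)^{\otimes m})$ be the algebra of the first $m$ modes,
let $\cF_{(m,m']}\subseteq\cF_{m'}$ be the tensor factor belonging to the modes
$m<n\leq m'$, and put $\cF:=\bigcup_m\cF_m$. By the Stone--von Neumann Theorem, a
continuous Weyl system defines a representation of $\cF$ which is unital and
normal on each $\cF_m$. Finite Hermite sums are dense in $\cS$, so this
representation determines the Weyl system and generates the same von Neumann
algebra. We suppress it in the notation. Let $N_n$ be the number operator of the
$n$th mode, and $P_n^k$ its spectral projection for $[0,(n+1)^k]$.

\begin{defi}
A \emph{corridor} $q$ consists of integers $0=m_0<m_1<\cdots$ and nonzero
projections $q_i\in\cF_{(m_{i-1},m_i]}$ such that, for some $k$ independent of
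$i$,
\[
q_i\leq\prod_{m_{i-1}<n\leq m_i}P_n^k .
\]
In a continuous Weyl system, the projections $Q_i:=\prod_{j>i}q_j$ increase to a
projection $Z_q$. It commutes with each $\cF_m$, so it is central in the von
Neumann algebra of the system. Two corridors $q,q'$ are \emph{disjoint} if
$Z_qZ_{q'}=0$ in every continuous Weyl system.
\end{defi}

\begin{lem}\label{Block}
For each corridor $q$, there is a separable simple AF host algebra $\cL_q$ which
carries exactly the continuous Weyl systems with $Z_q=\1$.
\end{lem}

\begin{proof}
Let $\cK_i$ be the algebra of compact operators in $\cF_{m_i}$. Since $q_{i+1}$
has finite rank in its tensor factor, $a\mapsto aq_{i+1}$ embeds $\cK_i$ in
$\cK_{i+1}$. Let $\cL_q$ be the inductive limit, and write $[a]_i$ for the image
of $a\in\cK_i$. This algebra is separable, simple and AF. The algebra $\cF$ acts
on it as multipliers, by $b[a]_i=[ba]_i$ for $b\in\cF_{m_i}$, and likewise on the
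right.

For $n>m_i$ we have $P_n^k[a]_i=[a]_i$. The usual bound for field operators gives
$\|(W(zh_n)-\1)P_n^k\|\leq2|z|(n+1)^k$. Hence, with
$f^{(m)}:=\sum_{n\leq m}f_nh_n$ and $m'>m\geq m_i$,
\[
\big\|\big(W(f^{(m')})-W(f^{(m)})\big)[a]_i\big\|
\leq2\|a\|\sum_{n>m}(n+1)^k|f_n| .
\]
So $W(f^{(m)})$ converges strictly to a unitary multiplier $W(f)$, and the Weyl
relations pass to the limit. As $a$ is compact, the same estimate shows that
$f\mapsto W(f)[a]_i$ is norm continuous. This proves (H1).

Let $\rho$ be a nondegenerate representation of $\cL_q$. The compact operators of
each $\cF_m$ act nondegenerately on $\cL_q$, so $\rho$ is normal on $\cF_m$.
Therefore $\rho|_\cF$ is the representation attached to the Weyl system of
$\rho$. For $L=[b]_l$ with $l\geq i$, we have $q_jL=L$ for $j>l$, and
$[a]_iL=aq_{i+1}\cdots q_lL$. It follows that
\begin{equation}\label{rho}
Z_q=\1\quad\mbox{and}\quad\rho([a]_i)=aQ_i ,
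\end{equation}
which proves (H2). Conversely, in a continuous Weyl system with $Z_q=\1$, the
second formula in \eqref{rho} defines a nondegenerate representation of $\cL_q$.
Its extension to $\cF$ is the given one, so it carries the given system.
\end{proof}

\begin{lem}\label{Avoid}
Let $q^{(1)},q^{(2)},\dots$ be at most countably many corridors, and consider a
nonzero continuous Weyl system in which $Z_{q^{(r)}}=0$ for all $r$. Then there
is a corridor $q$, disjoint from every $q^{(r)}$, with $Z_q\neq0$ in this system.
\end{lem}

\begin{proof}
We first find $k$ and a unit vector $v$ fixed by all $P_n^k$, by the Gaussian
averaging argument of Minlos. Take any unit vector $\xi$, and choose $p$ and
$\eps$ such that $|1-\la\xi,W(f)\xi\ra|\leq1/4$ for $\|f\|_p\leq\eps$. Let $z_n$
be independent rotation invariant complex Gaussian variables with
$\mathbb{E}|z_n|^2=s_n:=sn^{-2p-4}$. For small $s\leq1$ we have
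$\mathbb{E}\sum_nn^p|z_n|\leq\eps/8$. By Markov's inequality,
\[
{\rm Re}\,\mathbb{E}\,\Big\la\xi,W\Big(\sum_{n\leq m}z_nh_n\Big)\xi\Big\ra
\geq\frac78\cdot\frac34-\frac18>\frac12\quad\mbox{for all } m.
\]
The operator $\mathbb{E}\,W(z_nh_n)$ is diagonal in the number basis, and the
$j$th diagonal entry of $W(zh_n)$ is $e^{-|z|^2/4}L_j(|z|^2/2)$, where $L_j$ is
the Laguerre polynomial. Integration gives
\[
0\leq\mathbb{E}\,W(z_nh_n)
=\frac1{1+s_n/4}\Big(\frac{1-s_n/4}{1+s_n/4}\Big)^{N_n}\leq e^{-s_nN_n/2}.
\]
So $\la\xi,\exp(-\frac12\sum_{n\leq m}s_nN_n)\xi\ra>1/2$ for all $m$. With respect
to the joint spectral measure of the $N_n$ in $\xi$, the sum $\sum_ns_nN_n$ is
thus finite with positive probability. Hence $\prod_nP_n^k\neq0$ for some $k$,
and we take $v$ in its range.

If no corridors are given, $m_i:=i$ and $q_i:=P_i^k$ will do. Otherwise, choose a
sequence $r(i)$ which takes each index $r$ infinitely often. Suppose that
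$m_{i-1}$ has been chosen, put $r:=r(i)$, and fix $j=j(i)$ with
$m_j^{(r)}\geq m_{i-1}$. As $l\to\infty$, the products
$q^{(r)}_{j+1}\cdots q^{(r)}_l$ decrease to $Q_j^{(r)}\leq Z_{q^{(r)}}=0$ in the
given system. So one of them, call it $R_i$, satisfies $\|R_iv\|^2\leq8^{-i}$.
For the corresponding $l>j$, put $m_i:=m_l^{(r)}$. Then
$R_i\in\cF_{(m_{i-1},m_i]}$.

Let $\Pi_i:=\prod_{m_{i-1}<n\leq m_i}P_n^k$, and let $q_i\leq\Pi_i$ be the
spectral projection for $[0,2^{-i}]$ of the operator $\Pi_iR_i\Pi_i$, taken on the
range of $\Pi_i$. Since $\Pi_iv=v$, we get
\begin{equation}\label{cut}
\|q_iR_iq_i\|\leq2^{-i}\quad\mbox{and}\quad
\|(\1-q_i)v\|^2\leq2^i\|R_iv\|^2\leq4^{-i}.
\end{equation}
In particular $q_i\neq0$, so $q$ is a corridor. The $q_i$ commute, whence
$\|(\1-Q_0)v\|^2\leq\sum_i4^{-i}<1$ and $Z_q\neq0$.

If $q$ and $q^{(r)}$ were not disjoint, there would be a nonzero continuous Weyl
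system with $Z_q=Z_{q^{(r)}}=\1$. In it, $q_i\to\1$ strongly. Along the indices
with $r(i)=r$ we have $j(i)\to\infty$ and $R_i\geq Q^{(r)}_{j(i)}$, so also
$R_i\to\1$ strongly. This contradicts the first estimate in \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Exists}]
A cyclic continuous Weyl system acts on a separable Hilbert space, and is
determined up to equivalence by a continuous function on the separable space
$\cS$. By the continuum hypothesis, we can list these systems as
$(W_\alpha)_{\alpha<\omega_1}$. We construct increasing countable families
$\cQ_\alpha$ of pairwise disjoint corridors such that
$\sum_{q\in\cQ_\alpha}Z_q=\1$ in $W_\alpha$.

At stage $\alpha$, the union $\cQ'$ of the earlier families is countable. By
Zorn's Lemma, choose a maximal family $\cQ''$ of corridors which are disjoint
from each other and from those in $\cQ'$, and which satisfy $Z_q\neq0$ in
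$W_\alpha$. These projections are mutually orthogonal, so $\cQ''$ is countable.
Put $\cQ_\alpha:=\cQ'\cup\cQ''$. If $\sum_{q\in\cQ_\alpha}Z_q\neq\1$ in
$W_\alpha$, then Lemma~\ref{Avoid}, applied to the complementary subsystem,
contradicts maximality.

Let $\cQ:=\bigcup_\alpha\cQ_\alpha$, and let $\cL$ be the $c_0$-direct sum of the
$\cL_q$, $q\in\cQ$, with $\Heis(\cS)$ acting diagonally. A nondegenerate
representation of $\cL$ is a direct sum of nondegenerate representations $\rho_q$
of the $\cL_q$, so it gives a continuous Weyl system. By disjointness, the space
of $\rho_q$ is the range of $Z_q$. Together with Lemma~\ref{Block}, this proves
(H2). Conversely, every continuous Weyl system is a direct sum of cyclic ones,
hence satisfies $\sum_{q\in\cQ}Z_q=\1$, and is therefore carried by $\cL$. By
Theorem~\ref{NoCCR}, the family $\cQ$ is uncountable.
\end{proof}

\begin{rem}
The same construction applies to the regular representations of the CCRs on a
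symplectic space of countable dimension. There every Weyl operator already lies
in $\cF$. One allows arbitrary nonzero finite rank projections in a corridor, and
replaces the cutoffs $(n+1)^k$ in Lemma~\ref{Avoid} by any sequence which grows
fast enough for the given vector.
\end{rem}

To summarize, the separable group algebra of the locally compact theory survives
for abelian gauge groups over compact manifolds. It is lost once the structure
group is nonabelian or the matter fields are included, and over a noncompact
manifold no larger algebra can replace it while respecting bundle automorphisms.
A separable $C^*$-algebraic description of local gauge symmetry by host algebras
must therefore select a proper class of representations.

\end{document}
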